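\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}

\title{Weak denseness and equivalences of toposes:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Caramello's characterization of the morphisms of small-generated sites which induce an equivalence of toposes. Two of the three denseness conditions make the direct image full and faithful, by a single gluing. The third makes the inverse image faithful, and the equivalence then follows formally. The argument needs no Comparison Lemma, no Kan extension and no lifting of covers.
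\end{abstract}

\section{Introduction}

This note is devoted to a new proof of the main theorem of \cite{Car} (Theorem 5.7 there, together with Proposition 5.5). That theorem states that a morphism of sites induces an equivalence of toposes exactly when it is \emph{weakly dense}, and expresses this property by three explicit conditions. We prove it in its full generality: the sites may be large, and they need not be subcanonical or have any limits.

In section \ref{sec:sites} we fix the notation and state the four textbook facts about sheaves on which the proof rests.

In section \ref{sec:denseness} we characterize the geometric morphisms $\E\to\Sh(\C,J)$ which are equivalences. This is where we depart from \cite{Car}, which passes to an auxiliary subcanonical site and invokes Theorem 11.8 of \cite{Shulman}, a general form of the Comparison Lemma (cf.\ \cite[III.4.1]{SGA4}, \cite{KM} and \cite[C2.2.3]{El}). The usual proof of that lemma, given in detail in \cite[Theorem 9.52]{Min}, shows that the functor lifts covers, deduces that right Kan extension along it preserves sheaves, and checks on sections that this extension is inverse to restriction. For a morphism of sites, however, no inverse has to be constructed. Restriction is a direct image, so it already has a left exact left adjoint. Once restriction is known to be full and faithful, it only remains to see that this adjoint is faithful, which can be read off from one equalizer. The sources of the individual steps are discussed in Remarks \ref{rem:credit}.

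In section \ref{sec:weak} we rewrite the resulting criterion in terms of the two sites, by means of one lemma on arrows between sheafified representables, and obtain Caramello's theorem as Theorem \ref{thm:main}.

\section{Sites and epimorphic families}\label{sec:sites}

All our sites $(\C,J)$ are \emph{small-generated}: $\C$ is locally small, and there is a set of objects by which every object can be covered. As in the formulation of Proposition 5.5 of \cite{Car}, we assume the axiom of choice.

We write $y$ for the Yoneda embedding, $a_J$ for the associated sheaf functor (the left exact left adjoint to the inclusion of sheaves into presheaves), and $l=a_Jy:\C\to\Sh(\C,J)$. For a second site $(\D,K)$, the corresponding functor is written $l'$. We identify $X(c)$ with $\Hom(l(c),X)$ for every sheaf $X$; in particular, the objects $l(c)$ form a separating family. A family of arrows is \emph{$J$-covering} if it generates a $J$-covering sieve. For parallel arrows, $h\equiv_J k$ means that $hs=ks$ for all $s$ in some $J$-covering sieve.

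Recall (cf.\ section 3.2 of \cite{Car}) that a \emph{morphism of sites} $F:(\C,J)\to(\D,K)$ is a functor for which there is a geometric morphism
\[
\Sh(F):\Sh(\D,K)\to\Sh(\C,J)\qquad\text{with}\qquad \Sh(F)^*\,l\cong l'F .
\]

We shall use the following standard facts. They can be found in \cite[II.3--4]{SGA4} and, for small sites, in \cite[III.5, III.7, IV.1, IV.7]{MM}.

\begin{enumerate}[(F1)]
\item A family $P$ of arrows of $\C$ with common codomain is $J$-covering if and only if $l(P)$ is epimorphic.

\item The unit $y(c)\to l(c)$ is locally injective and locally surjective. That is, for $h,k:b\to c$ we have $l(h)=l(k)$ if and only if $h\equiv_J k$; and for $\xi:l(b)\to l(c)$, the arrows $h$ to $b$ such that $\xi\,l(h)=l(g)$ for some $g:\dom(h)\to c$ form a $J$-covering sieve.

\item In a topos, an arrow which is monic and epic is invertible.

\item In a Grothendieck topos, every epimorphic family $(x_i:E_i\to E)$ is effective. That is, if the arrows $x'_i:E_i\to E'$ satisfy $x'_ig=x'_jg'$ whenever $x_ig=x_jg'$, then there is a unique $\beta:E\to E'$ with $\beta x_i=x'_i$ for all $i$.
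\end{enumerate}

Our families may be large, and this makes no difference to (F4). Indeed, $E$ has only a set of subobjects, so keeping one $x_i$ for each image gives a small epimorphic subfamily. The arrow $\beta$ obtained from this subfamily works for any further index, as one sees by adjoining that index and using uniqueness. Note also that, by transposition, a left adjoint preserves epimorphic families of any size.

\section{Denseness conditions for a geometric morphism}\label{sec:denseness}

Throughout this section, $\E$ is a Grothendieck topos, $f:\E\to\Sh(\C,J)$ is a geometric morphism and $A=f^*l:\C\to\E$. By (F1), $A$ sends $J$-covering families to epimorphic families. By adjunction,
\[
f_*(E)\cong\Hom_{\E}(A(-),E)
\]
naturally in $E\in\E$. We consider three conditions on $A$.

\begin{enumerate}[(D1)]
\item Every sieve $S$ in $\C$ such that $A(S)$ is epimorphic is $J$-covering.

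\item For every $E\in\E$, the family of all arrows $A(c)\to E$, with $c\in\C$, is epimorphic.

\item For every $g:A(b)\to A(c)$, the sieve
\[
R_g=\{\,r:b'\to b \mid g\,A(r)=A(k)\text{ for some }k:b'\to c\,\}
\]
is $J$-covering.
\end{enumerate}

The last two conditions control the direct image.

\begin{proposition}\label{prop:direct}
If $A$ satisfies \textup{(D2)} and \textup{(D3)}, then $f_*$ is full and faithful.
\end{proposition}

\begin{proof}
An arrow $\alpha:f_*(E)\to f_*(E')$ assigns to each $x:A(c)\to E$ an arrow $\alpha_c(x):A(c)\to E'$, naturally in $c$. We must show that there is exactly one $\beta:E\to E'$ with $\beta x=\alpha_c(x)$ for all pairs $(c,x)$. The arrows $x$ form an epimorphic family by (D2). So, by (F4), it suffices to prove that
\[
xg=x'g'\quad\text{implies}\quad\alpha_c(x)\,g=\alpha_{c'}(x')\,g'
\]
for all $g:T\to A(c)$ and $g':T\to A(c')$.

The hypothesis is stable under precomposition, and the conclusion can be tested on an epimorphic family on $T$. By (D2), we may therefore suppose that $T=A(b)$. By (D3), the sieve $R_g\cap R_{g'}$ is then $J$-covering, so its image under $A$ is epimorphic. Testing on this family, we may suppose further that $g=A(k)$ and $g'=A(k')$ for arrows $k:b'\to c$ and $k':b'\to c'$. Now naturality gives
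\[
\alpha_c(x)A(k)=\alpha_{b'}\big(xA(k)\big)=\alpha_{b'}\big(x'A(k')\big)=\alpha_{c'}(x')A(k').\qedhere
\]
\end{proof}

The first condition controls the inverse image.

\begin{proposition}\label{prop:inverse}
If $A$ satisfies \textup{(D1)}, then $f^*$ is faithful.
\end{proposition}

\begin{proof}
Let $u,v:X\to Y$ satisfy $f^*(u)=f^*(v)$. Since the objects $l(c)$ are separating, we may suppose that $X=l(c)$. Then $u$ and $v$ correspond to two arrows of presheaves $y(c)\rightrightarrows Y$, whose equalizer is the sieve
\[
S=\{\,s:b\to c\mid u\,l(s)=v\,l(s)\,\}.
\]
The left exact functor $f^*a_J$ identifies these two arrows, so it sends the inclusion $S\hookrightarrow y(c)$ to an isomorphism. Being a left adjoint, it also preserves the epimorphic family $(y(\dom(s))\to S)_{s\in S}$. Hence $A(S)$ is epimorphic. By (D1), $S$ is $J$-covering, and so $u=v$ by (F1).
\end{proof}

Together, the two propositions give the criterion.

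\begin{theorem}\label{thm:flat}
The geometric morphism $f$ is an equivalence if and only if $A$ satisfies \textup{(D1)}, \textup{(D2)} and \textup{(D3)}.
\end{theorem}

\begin{proof}
Assume the three conditions, and let $\eta$ and $\epsilon$ be the unit and counit of $f^*\dashv f_*$. By Proposition \ref{prop:direct}, $\epsilon$ is invertible. Since $\epsilon_{f^*X}\,f^*(\eta_X)=1$, each $f^*(\eta_X)$ is invertible too. By Proposition \ref{prop:inverse}, $f^*$ is faithful, so it reflects monomorphisms and epimorphisms. Thus $\eta_X$ is invertible by (F3), and $f$ is an equivalence.

Conversely, if $f^*$ is an equivalence, then the conditions for $A=f^*l$ amount to the same conditions for $l$. For $l$, condition (D1) holds by (F1), condition (D2) holds because the objects $l(c)$ are separating, and condition (D3) holds by (F2).
\end{proof}

\begin{remarks}\label{rem:credit}
\begin{enumerate}[(a)]
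\item The three statements above are known. Theorem \ref{thm:flat} is Corollary 5.11 of \cite{Car}, and Proposition \ref{prop:direct} is contained in Corollary 6.4 there; both are deduced in \cite{Car} from the main theorem. Proposition \ref{prop:inverse} is one direction of Proposition 6.1 there. Our contribution is to reverse the order of deduction, so that two short direct arguments replace the appeal to the Comparison Lemma.

\item The proof of Proposition \ref{prop:direct} adapts the classical argument that each object of a topos is the canonical colimit of the generators over it, familiar from Giraud's theorem (cf.\ the Appendix of \cite{MM}). Fullness is replaced by its local form (D3), a weakening which also appears in \cite{KM} and, for additive categories, in Lowen's extension of the Gabriel--Popescu theorem \cite{Lowen}. Full faithfulness of restriction is also the first half of the Comparison Lemma as formalized in \cite{Mathlib}, where the gluing is done section by section. The last step of our argument is the standard fact that a geometric morphism which is both an inclusion and a surjection is an equivalence (cf.\ \cite[A4.2]{El}).

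\item Section 6.6 of \cite{Car} gives a second criterion, in which (D3) is replaced by a condition on subobjects. Its proof goes through hyperconnected morphisms and constructs preimages under $f^*$ as quotients. The proof above needs neither step.
\end{enumerate}
\end{remarks}

\section{Weakly dense morphisms of sites}\label{sec:weak}

We now take $\E=\Sh(\D,K)$ and express the conditions of Theorem \ref{thm:flat} in terms of arrows of $\D$.

\subsection{Local arrows}

\begin{definition}
Let $e,d\in\D$. A \emph{local arrow} from $e$ to $d$ is a family $(g_h:\dom(h)\to d)_{h\in U}$, indexed by a $K$-covering sieve $U$ on $e$, such that $g_{hz}\equiv_K g_hz$ for every $h\in U$ and every arrow $z$ to $\dom(h)$. It \emph{presents} an arrow $\xi:l'(e)\to l'(d)$ if $\xi\,l'(h)=l'(g_h)$ for all $h\in U$.
\end{definition}

The next lemma collects what we need about local arrows (cf.\ Proposition 2.5 and Remark 2.19 of \cite{Car} for closely related statements).

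\begin{lemma}\label{lem:local}
\begin{enumerate}[\upshape(i)]
\item Each local arrow from $e$ to $d$ presents exactly one arrow $l'(e)\to l'(d)$, and each arrow $l'(e)\to l'(d)$ has a presentation.

\item Let $(g_h)_{h\in U}$ present $\xi:l'(e)\to l'(d)$, and let $p:e'\to e$ and $q:e'\to d$ be arrows of $\D$. Then $\xi\,l'(p)=l'(q)$ if and only if $g_hz\equiv_K qw$ for all $h\in U$ and all $w,z$ with $pw=hz$.

\item For each $i\in I$, let $(g^i_h)_{h\in U_i}$ present $\xi_i:l'(e_i)\to l'(d)$. Then $(\xi_i)_{i\in I}$ is epimorphic if and only if the family of all the $g^i_h$ is $K$-covering.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (F2), the condition $g_{hz}\equiv_K g_hz$ says that the $l'(g_h)$ form a matching family of elements of the sheaf $l'(d)$. An arrow presented by $(g_h)$ is an amalgamation of this family, so there is exactly one. Conversely, given $\xi$, (F2) provides a $K$-covering sieve $U$ and arrows $g_h$ with $\xi\,l'(h)=l'(g_h)$ for $h\in U$. Then $l'(g_{hz})=\xi\,l'(hz)=l'(g_hz)$, so $(g_h)$ is a local arrow.

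(ii) If $h\in U$ and $pw=hz$, then $\xi\,l'(p)\,l'(w)=l'(g_hz)$. So, by (F2), the relation $g_hz\equiv_K qw$ says that $\xi\,l'(p)$ and $l'(q)$ agree after composition with $l'(w)$. The arrows $w$ which occur are exactly those of the $K$-covering sieve $p^*(U)$, and the $l'(w)$ are jointly epimorphic by (F1).

(iii) Each family $l'(U_i)$ is epimorphic. Hence the $\xi_i$ are jointly epimorphic if and only if the composites $\xi_i\,l'(h)=l'(g^i_h)$ are, and (F1) applies.
\end{proof}

\subsection{The criterion for equivalence}

Following \cite{Shulman} and Definition 5.1 of \cite{Car}, a morphism of sites $G:(\C,J)\to(\mathcal{B},L)$ is called \emph{dense} when:
\begin{enumerate}[(a)]
\item a family $P$ is $J$-covering exactly when $G(P)$ is $L$-covering;
\item each object of $\mathcal{B}$ has an $L$-covering family with domains of the form $G(c)$;
\item for each $g:G(b)\to G(c)$ there are a $J$-covering family $(r_i:b_i\to b)$ and arrows $k_i:b_i\to c$ with $g\,G(r_i)=G(k_i)$.
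\end{enumerate}

Let $a_K(\D)$ be the full subcategory of $\Sh(\D,K)$ on the objects $l'(d)$. Let $C^{\D}_K$ be the topology on it whose covering families are those which are epimorphic in $\Sh(\D,K)$. This is the standard site of $\Sh(\D,K)$ attached to these generators, so each morphism of sites $F:(\C,J)\to(\D,K)$ gives a morphism of sites $l'F:(\C,J)\to(a_K(\D),C^{\D}_K)$. Definition 5.4 of \cite{Car} calls $F$ \emph{weakly dense} when $l'F$ is dense. The auxiliary site serves only to state this definition; our proof never uses sheaves on it.

\begin{theorem}[Caramello]\label{thm:main}
For a morphism of small-generated sites $F:(\C,J)\to(\D,K)$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\Sh(F):\Sh(\D,K)\to\Sh(\C,J)$ is an equivalence.

\item $F$ is weakly dense, that is, $l'F:(\C,J)\to(a_K(\D),C^{\D}_K)$ is dense.

\item $F$ has the following three properties.
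\begin{enumerate}[\upshape(W1)]
\item A family $P$ in $\C$ is $J$-covering exactly when $F(P)$ is $K$-covering.

\item For each $d\in\D$ there are objects $c_i\in\C$ and local arrows $(g^i_h)_{h\in U_i}$ from $F(c_i)$ to $d$ such that the family of all the $g^i_h$ is $K$-covering.

\item For all $b,c\in\C$ and each local arrow $(g_h)_{h\in U}$ from $F(b)$ to $F(c)$, there are a $J$-covering family $(r_i:b_i\to b)$ and arrows $k_i:b_i\to c$ such that
\[
g_hz\equiv_K F(k_i)\,w\qquad\text{whenever } h\in U\text{ and }F(r_i)\,w=hz .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=l'F\cong\Sh(F)^*l$. Statement (ii) consists of conditions (a), (b) and (c) for $A$, where `covering' in the target means `epimorphic in $\Sh(\D,K)$'.

(i) $\Leftrightarrow$ (ii). Condition (a) is equivalent to (D1), since $A$ always sends $J$-covering families to epimorphic ones. Condition (b) is (D2) for the objects $l'(d)$; as these are separating, it is equivalent to (D2). Condition (c) is (D3). So Theorem \ref{thm:flat} applies.

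(ii) $\Leftrightarrow$ (iii). Condition (a) is equivalent to (W1) by (F1). By Lemma \ref{lem:local}(i), quantifying over arrows $l'(e)\to l'(d)$ is the same as quantifying over the local arrows which present them. Hence (b) is equivalent to (W2) by Lemma \ref{lem:local}(iii), and (c) is equivalent to (W3) by Lemma \ref{lem:local}(ii) with $p=F(r_i)$ and $q=F(k_i)$.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item Conditions (W1)--(W3) are those of Proposition 5.5 of \cite{Car}, so Theorem \ref{thm:main} contains both that proposition and Theorem 5.7 there.

\item If $K$ is subcanonical, then $l'$ is full and faithful and, by (F1), identifies $(\D,K)$ with $(a_K(\D),C^{\D}_K)$ up to equivalence. In this case the theorem says that $\Sh(F)$ is an equivalence exactly when $F$ is dense, which includes Proposition 5.3 of \cite{Car}.
\end{enumerate}
\end{remarks}

\end{document}
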